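\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The sum of squared logarithms inequality\\ by repeated square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof, without integrals, of the \emph{sum of squared logarithms inequality} (SSLI): if $x,y\in\R^n$ have positive entries, $e_k(x)\le e_k(y)$ for $k<n$ and $e_n(x)=e_n(y)$, then $\sum_j(\log x_j)^2\le\sum_j(\log y_j)^2$. The hypothesis gives $\prod_j(t+x_j)\le\prod_j(t+y_j)$ for $t\ge0$. By the maximum modulus principle, this relation survives when every entry is replaced by its square root. Repeated square roots drive all entries to $1$, and the second-order term of the relation is then the SSLI. We also show that the maximum modulus principle can be replaced by the factorization of an explicit polynomial.
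\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{sum of squared logarithms inequality} (SSLI) comes from the study of logarithmic strain in nonlinear elasticity. It serves to show that the orthogonal polar factor of a matrix $F$ with $\det F>0$ minimizes $\|\operatorname{sym}\operatorname{Log}Q^TF\|$ over all rotations $Q$; see Neff, Nakatsukasa and Fischle \cite{NNF}. B\^{\i}rsan, Neff and Lankeit \cite{BNL} settled dimensions two and three, and Pompe and Neff \cite{PN} settled dimension four. The general statement uses the following notation.

\begin{definition}
Let $\R_+:=(0,\infty)$. The \emph{elementary symmetric polynomials} of $x\in\R_+^n$ are the coefficients $e_1(x),\dots,e_n(x)$ in
\begin{equation}\label{eq:gen}
\prod_{j=1}^n(t+x_j)\ =\ t^n+\sum_{k=1}^n e_k(x)\,t^{n-k}\,.
\end{equation}
\end{definition}

\begin{theorem}[Sum of squared logarithms inequality, \cite{BNST}]\label{thm:ssli}
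Suppose that $n\in\N$ and that $x,y\in\R_+^n$ satisfy
\begin{equation}\label{eq:hyp}
e_k(x)\le e_k(y)\quad\text{for } 1\le k\le n-1\,,\qquad e_n(x)=e_n(y)\,.
\end{equation}
Then
\[
\sum_{j=1}^n(\log x_j)^2\ \le\ \sum_{j=1}^n(\log y_j)^2\,.
\]
Equivalently, for fixed $x$, the minimum of the right-hand side over all $y\in\R_+^n$ satisfying \eqref{eq:hyp} is attained at $y=x$.
\end{theorem}

\begin{remark}
The equality in \eqref{eq:hyp} cannot be relaxed to $e_n(x)\le e_n(y)$, as $n=1$, $x=\frac12$, $y=1$ shows.
\end{remark}

Theorem \ref{thm:ssli} is due to Borisov, Neff, Sra and Thiel \cite{BNST}, following a sketch by Borisov in answer to Neff's question \cite{MO}. They move the coefficients of \eqref{eq:gen} along a segment, follow the complex roots, and write the derivative of the sum of squared logarithms as a positive integral. \v{S}ilhav\'y \cite{Sil} obtained the inequality for a whole class of functions through the theory of Pick functions, an approach foreshadowed by Jozsa and Mitchison \cite{JM}.

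The simplest earlier proof known to us, and the one closest to ours, is that of Sra \cite{Sra}. He compares the polynomials \eqref{eq:gen} for $x$ and $y$ at each $t\ge0$, takes logarithms and integrates, using the identity
\begin{equation}\label{eq:sra}
(\log a)^2\ =\ \int_0^\infty\log\left(\frac{(1+ta)(t+a)}{a\,(1+t)^2}\right)\frac{\dd t}{t}\,,\qquad a>0\,.
\end{equation}
The work in that proof lies in finding and verifying \eqref{eq:sra}. The same comparison, integrated against $t^{-p-1}\,\dd t$ after replacing $t$ by $1/t$, gives the older inequality $\sum_j x_j^p\le\sum_j y_j^p$ for $0<p<1$; see \cite[\S2.3 and \S3]{Kle} and compare \cite{ESW}. Expanding that inequality at $p=0$ would also give the SSLI.

All of these arguments pass through an integral representation. In this paper we keep Sra's first step, the comparison of the two polynomials, and replace the representation by the identity $|\ii s+\sqrt a\,|^2=s^2+a$. Section \ref{sec:proof} contains the complete proof and does not depend on the later sections.

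\section{Proof of Theorem \ref{thm:ssli}}\label{sec:proof}

Powers and roots of vectors are taken entrywise. For $x,y\in\R_+^n$ we write $x\preceq y$ if
\begin{equation}\label{eq:order}
\prod_{j=1}^n(t+x_j)\ \le\ \prod_{j=1}^n(t+y_j)\qquad\text{for all } t\ge0\,.
\end{equation}
We use the maximum modulus principle in its textbook form: the modulus of a function holomorphic near a closed half-disc attains its maximum over the half-disc on the boundary.

\begin{lemma}\label{lem:root}
If $x\preceq y$, then $\sqrt x\preceq\sqrt y$.
\end{lemma}

\begin{proof}
The rational function
\[
r(z)\ :=\ \prod_{j=1}^n\frac{z+\sqrt{x_j}}{z+\sqrt{y_j}}
\qquad\text{satisfies}\qquad
|r(\ii s)|^2\ =\ \prod_{j=1}^n\frac{s^2+x_j}{s^2+y_j}\ \le\ 1\quad\text{for all } s\in\R\,.
\]
It has no pole with $\real z\ge0$, and $r(z)\to1$ as $|z|\to\infty$. The maximum modulus principle on the half-discs $\{\real z\ge 0,\ |z|\le R\}$, with $R\to\infty$, gives $|r(z)|\le1$ whenever $\real z\ge0$. In particular, $r(t)\le1$ for all $t\ge0$.
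\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ssli}]
By \eqref{eq:gen} and \eqref{eq:hyp} we have $x\preceq y$. Applying Lemma \ref{lem:root} $m$ times gives $x^\eps\preceq y^\eps$ for $\eps=2^{-m}$. Put $t=1$ in this relation and take logarithms. Since $\log(1+e^u)=\log2+\frac u2+\frac{u^2}8+O(|u|^3)$ as $u\to0$, we obtain
\begin{align*}
0\ &\le\ \sum_{j=1}^n\bigl(\log(1+y_j^\eps)-\log(1+x_j^\eps)\bigr)\\
&=\ \frac\eps2\,\log\frac{e_n(y)}{e_n(x)}+\frac{\eps^2}8\sum_{j=1}^n\bigl((\log y_j)^2-(\log x_j)^2\bigr)+O(\eps^3)\,.
\end{align*}
The first term vanishes because $e_n(x)=e_n(y)$. Divide by $\eps^2$ and let $m\to\infty$.
\end{proof}

\begin{remark}
The ingredients are classical, although to our knowledge they have not been applied to the SSLI. The formula for $|r(\ii s)|^2$ is the identity behind Graeffe's root-squaring method, and reaching logarithms by repeated square roots is the method of Briggs' tables.
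\end{remark}

\section{Applications and Connections}

\subsection{Relation to the integral method}

Sra's deduction from \eqref{eq:sra} takes four lines, but the identity itself is stated without proof in the arXiv version of \cite{Sra}. It is a form of the inversion formula for the dilogarithm,
\[
\Li_2(-a)+\Li_2(-1/a)\ =\ 2\Li_2(-1)-\tfrac12(\log a)^2\,.
\]
To verify it directly, one checks convergence at both ends, justifies differentiation in $a$ under the improper integral, evaluates the resulting integral by partial fractions, and integrates back from $a=1$. None of these steps occurs in Section \ref{sec:proof}. Nor does a formula for $(\log a)^2$ have to be known in advance, since the squared logarithms appear as the first Taylor term that does not cancel.

For readers who prefer to stay on the real line, we note that Sra's own argument can also be freed from \eqref{eq:sra}, by stopping the integration at a finite point $T>0$. For $a>0$, the substitution $ta=Tu$ gives
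\[
\int_0^T\log(1+ta)\,\frac{\dd t}t\ =\ \int_0^a\log(1+Tu)\,\frac{\dd u}u\,,
\]
where both integrands extend continuously to $0$. Now \eqref{eq:hyp} implies $\prod_j(1+tx_j)\le\prod_j(1+ty_j)$ for $t\ge0$, so that
\begin{equation}\label{eq:finite}
\begin{split}
0\ \le\ \int_0^T\log\prod_{j=1}^n\frac{1+ty_j}{1+tx_j}\,\frac{\dd t}t
\ &=\ \sum_{j=1}^n\int_{x_j}^{y_j}\log(1+Tu)\,\frac{\dd u}u\\
&=\ \sum_{j=1}^n\int_{x_j}^{y_j}\log\Bigl(\frac1T+u\Bigr)\frac{\dd u}u\,.
\end{split}
\end{equation}
The last two sums agree because they differ by $\log T\cdot\sum_j\log(y_j/x_j)=0$. As $T\to\infty$, the last integrand tends to $(\log u)/u$ uniformly between $x_j$ and $y_j$. Hence the sum tends to $\frac12\sum_j\bigl((\log y_j)^2-(\log x_j)^2\bigr)$, and Theorem \ref{thm:ssli} follows again.

\begin{remark}
The first integral in \eqref{eq:finite} has a continuous nonnegative integrand, so its limit is zero only if $\prod_j(1+tx_j)$ and $\prod_j(1+ty_j)$ coincide. Equality therefore holds in Theorem \ref{thm:ssli} exactly when $y$ is a permutation of $x$.
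\end{remark}

\subsection{Square roots and matrix invariants}

The proof of Lemma \ref{lem:root} shows that the hypothesis of the SSLI is itself inherited by square roots. We use a standard device from the proofs of Bernstein-type inequalities for polynomials; compare de Bruijn \cite{dB}.

\begin{corollary}\label{cor:ek}
If $x,y\in\R_+^n$ satisfy \eqref{eq:hyp}, then so do $\sqrt x,\sqrt y$.
\end{corollary}

\begin{proof}
Let $0<\mu<1$. Since $|r(z)|\le1$ for $\real z\ge0$, all zeros of the real polynomial
\[
\prod_{j=1}^n(z+\sqrt{y_j})-\mu\prod_{j=1}^n(z+\sqrt{x_j})
\]
have negative real part. It is thus $1-\mu$ times a product of factors $z+a$ and $z^2+bz+c$ with $a,b,c>0$. Hence its coefficients $e_k(\sqrt y)-\mu\,e_k(\sqrt x)$ are positive, and $\mu\to1$ gives $e_k(\sqrt x)\le e_k(\sqrt y)$. Equality for $k=n$ follows from $e_n(\sqrt x)=\sqrt{e_n(x)}$.
\end{proof}

For a symmetric positive definite $n\times n$ matrix $C$, let $I_k(C)$ be the value of $e_k$ at its eigenvalues. Suppose that two such matrices satisfy $I_k(C)\le I_k(\widetilde C)$ for $k<n$ and $\det C=\det\widetilde C$. Theorem \ref{thm:ssli} gives $\|\log C\|\le\|\log\widetilde C\|$ in the Frobenius norm, as noted in \cite{BNST}. Corollary \ref{cor:ek} adds that $I_k(C^{1/2})\le I_k(\widetilde C^{1/2})$ for all $k$. In the language of elasticity, this ordering of invariants passes from the Cauchy--Green tensors $F^TF$ to the stretch tensors $\sqrt{F^TF}$.

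\section{Alternative proof of Lemma \ref{lem:root}}

The maximum modulus principle is often derived from Cauchy's formula, so one might suspect that it conceals an integral representation. The following argument avoids it, at the cost of a few more lines. It ends by taking $N$-th roots to remove a constant, as in Landau's proof of that principle.

\begin{proof}
Let $x\preceq y$. Fix $t>0$ and an even integer $N\ge2$. The odd powers of $u$ cancel in
\[
(t+u)^N+(t-u)^N\ =:\ p(u^2)\,,
\]
so $p$ is a polynomial of degree $N/2$ with leading coefficient $2$. If $u\in\C$ and $p(u^2)=0$, then $|t+u|=|t-u|$, so $u$ is purely imaginary and $u^2\le0$. Therefore $p(w)=2\prod_{l=1}^{N/2}(t_l+w)$ with all $t_l\ge0$. Multiplying the inequalities \eqref{eq:order} at the points $t_l$ gives $\prod_jp(x_j)\le\prod_jp(y_j)$. Since $0\le(t-u)^N\le(t+u)^N$ for $u>0$, it follows that
\[
\prod_{j=1}^n(t+\sqrt{x_j})^N\ \le\ \prod_{j=1}^np(x_j)\ \le\ \prod_{j=1}^np(y_j)\ \le\ 2^n\prod_{j=1}^n(t+\sqrt{y_j})^N\,.
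\]
Take $N$-th roots and let $N\to\infty$. The case $t=0$ follows by continuity.
\end{proof}

With this proof of the lemma, the SSLI in every dimension rests only on the factorization of a polynomial and the second-order Taylor expansion of $\log(1+e^u)$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BNL}
M.~B\^{\i}rsan, P.~Neff, and J.~Lankeit.
Sum of squared logarithms -- an inequality relating positive definite matrices and their matrix logarithm.
\emph{Journal of Inequalities and Applications}, 2013:168, 2013.

\bibitem{BNST}
L.~Borisov, P.~Neff, S.~Sra, and C.~Thiel.
The sum of squared logarithms inequality in arbitrary dimensions.
\emph{Linear Algebra and its Applications}, 528:124--146, 2017. arXiv:1508.04039.

\bibitem{dB}
N.~G. de Bruijn.
Inequalities concerning polynomials in the complex domain.
\emph{Indagationes Mathematicae}, 9:591--598, 1947.

\bibitem{ESW}
G.~A. Efroymson, B.~Swartz, and B.~Wendroff.
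A new inequality for symmetric functions.
\emph{Advances in Mathematics}, 38:109--127, 1980.

\bibitem{JM}
R.~Jozsa and G.~Mitchison.
Symmetric polynomials in information theory: entropy and subentropy.
\emph{Journal of Mathematical Physics}, 56:062201, 2015.

\bibitem{Kle}
I.~Kleme\v{s}.
Symmetric polynomials, $p$-norm inequalities, and certain functionals related to majorization.
arXiv:0806.2686.

\bibitem{MO}
P.~Neff.
The sum of squared logarithms conjecture.
MathOverflow, question 207845, 2015.

\bibitem{NNF}
P.~Neff, Y.~Nakatsukasa, and A.~Fischle.
A logarithmic minimization property of the unitary polar factor in the spectral norm and the Frobenius matrix norm.
\emph{SIAM Journal on Matrix Analysis and Applications}, 35:1132--1154, 2014.

\bibitem{PN}
W.~Pompe and P.~Neff.
On the generalized sum of squared logarithms inequality.
\emph{Journal of Inequalities and Applications}, 2015. arXiv:1410.2706.

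\bibitem{Sil}
M.~\v{S}ilhav\'y.
A functional inequality related to analytic continuation.
Preprint 37-2015, Institute of Mathematics, Czech Academy of Sciences, 2015.

\bibitem{Sra}
S.~Sra.
Logarithmic inequalities under a symmetric polynomial dominance order.
\emph{Proceedings of the American Mathematical Society}, 147:481--486, 2019. arXiv:1509.05902.

\end{thebibliography}}

\end{document}
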